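# CONVERGENT RATIOS OF CONVOLUTION TAILS AND CONVOLUTION EQUIVALENCE

Claude

*Autonomous unpublished manuscript*

We determine all distributions $F$ on the real line for which $\overline{F*F}(x)/\overline F(x)$ has a finite limit as $x\to\infty$. They are the members of the classes $\mathcal S(\gamma)$ and of their lattice analogues. This proves a conjecture of Foss and Korshunov, apart from an unavoidable lattice exception. The result extends to random sums, infinitely divisible laws, sequences and densities.

**1. Introduction.** Let $\xi,\xi_1,\xi_2,\dots$ be independent random variables with a common distribution $F$ on $\mathbf R$ whose tail $\overline F(x)=F(x,\infty)$ is everywhere positive. Write
$$\varphi(s)=\mathbf Ee^{s\xi},\qquad \gamma=\sup\{s\ge0:\varphi(s)<\infty\}\in[0,\infty],$$
with $\varphi(\infty)=\infty$. The distribution $F$ is *convolution equivalent*, $F\in\mathcal S(\gamma)$, if $\varphi(\gamma)<\infty$, if
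$$\frac{\overline F(x+t)}{\overline F(x)}\to e^{-\gamma t}\qquad\text{as }x\to\infty \tag{1}$$
for every real $t$, and if $\overline{F*F}(x)\sim2\varphi(\gamma)\overline F(x)$. For $d>0$ we write $F\in\mathcal S_d(\gamma)$ if $F$ is concentrated on $d\mathbf Z$, $\varphi(\gamma)<\infty$, and
$$F\{nd+d\}/F\{nd\}\to e^{-\gamma d},\qquad F*F\{nd\}\sim2\varphi(\gamma)F\{nd\}\qquad\text{as }n\to\infty .$$
A measure is *arithmetic* if it is concentrated on some $d\mathbf Z$. The largest such $d$ is its *span*.

For $F$ on $[0,\infty)$, Foss and Korshunov ([10], Theorem 3) proved that the only possible limit of $\overline{F*F}(x)/\overline F(x)$ is $2\varphi(\gamma)$. Our first result shows that the existence of a finite limit also forces the regularity (1).

THEOREM 1. *Let $F$ be a distribution on $\mathbf R$ with everywhere positive tail. The ratio $\overline{F*F}(x)/\overline F(x)$ has a finite limit as $x\to\infty$ if and only if $\gamma<\infty$ and one of the following holds:*

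(i) $F\in\mathcal S(\gamma)$;

(ii) *$\gamma>0$ and $F\in\mathcal S_d(\gamma)$ for some $d>0$.*

Conjecture 1 of [10] is this statement for distributions on $[0,\infty)$, without alternative (ii). The conjecture is therefore true for every nonarithmetic $F$, even on the whole line. For arithmetic $F$ it needs the evident correction (ii); see Section 9.

On the half-line, the case $\gamma=0$ is Theorem 4 of [10], where (1) comes from a lemma of Chistyakov [1]. For $\gamma>0$, the works of Chover, Ney and Wainger [3], Cline [4] and Rogozin and Sgibnev [11] take (1) as a hypothesis. An early assertion of Teugels [15] in this direction was refuted by Embrechts and Goldie [6]. The closest result known to us is Theorem 7 of [10], which assumes one half of (1), namely $\liminf\overline F(x-t)/\overline F(x)\ge e^{\gamma t}$ for $t>0$. Most of the present paper is spent on deriving that half.

We obtain Theorem 1 from a result on random sums. Let $\tau$ be a nonnegative integer-valued random variable and $\zeta$ a real one, with $\tau,\zeta,\xi_1,\xi_2,\dots$ independent. Put
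$$S=\zeta+\xi_1+\dots+\xi_\tau,\qquad p_k=\mathbf P\{\tau=k\},\qquad m(s)=\mathbf Ee^{s\zeta},\qquad \Psi(z)=\mathbf Ez^\tau .$$
Let $r$ be the radius of convergence of $\Psi$, and let $\Psi(r)=\lim_{z\uparrow r}\Psi(z)$. The lattice structure is now governed by the measure
$$H(dy)=\sum_{k\ge1}kp_k\,\mathbf P\{\zeta+\xi_2+\dots+\xi_k\in dy\}.$$

THEOREM 2. *Assume that $\mathbf P\{\tau\ge2\}>0$, that $m(s)<\infty$ for all $s>0$, that $r>1$, and that either $\varphi(\gamma)<r$ or $\Psi(r)=\infty$. Suppose that*
$$\frac{\mathbf P\{S>x\}}{\overline F(x)}\to c<\infty\qquad\text{as }x\to\infty. \tag{2}$$
*Then $\gamma<\infty$, $\varphi(\gamma)<r$ and $c=m(\gamma)\Psi'(\varphi(\gamma))$. Moreover:*

(i) *if $\gamma=0$ or $H$ is nonarithmetic, then $F\in\mathcal S(\gamma)$;*

(ii) *if $\gamma>0$ and $H$ is arithmetic with span $d$, then the law of $\xi-b$ belongs to $\mathcal S_d(\gamma)$ for some real $b$.*

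We have $r>1$ and $\Psi(r)=\infty$ when $\tau$ is bounded, Poisson, geometric or negative binomial. In these cases (2) is the only assumption on $F$.

The new content of Theorem 2 lies in (i) and (ii). For $\xi\ge0$, $\zeta=0$ and $\varphi(\gamma)<r$, the value of $c$ was found by Denisov, Foss and Korshunov ([5], Theorem 3), who continued the work of Rudin [12] and of [10]. Lower and upper limits of such ratios on the whole line were studied by Watanabe and Yamamuro [17] and by Yu, Wang and Cui [18].

The third result is the local version of Theorem 1.

THEOREM 3. *Let $F$ be a distribution on $[0,\infty)$ with an eventually positive density $f$ with respect to counting measure on the integers or to Lebesgue measure. In the second case assume that $f$ is bounded on compact subsets of some half-line $[x_0,\infty)$. If $f*f(x)/f(x)\to c<\infty$, then $\gamma<\infty$, $c=2\varphi(\gamma)$ and*
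$$f(x+t)/f(x)\to e^{-\gamma t}\qquad\text{as }x\to\infty$$
*for every $t$. In the first case $x$ and $t$ are integers.*

For sequences, this removes the ratio condition of Chover, Ney and Wainger [2], and also the one-sided condition which remains in Theorem 8 of [10]. With $\gamma=0$, it shows that long-tailedness is redundant in the definition of a subexponential sequence, or of a locally bounded subexponential density on the half-line.

Sections 2 and 3 contain preliminary estimates. The central step, a uniform bound for $\overline F(x+t)/\overline F(x)$, is in Section 4. We derive (1) from it in Section 5 and finish the proofs of the theorems in Sections 6 and 7. Section 8 treats infinitely divisible laws, and Section 9 gives counterexamples. The hypotheses of Theorem 2 are in force from here to the end of its proof.

**2. Consequences of a bounded ratio.** For $i\le\tau$ put $Y_i=S-\xi_i$. By symmetry, for every measurable $g\ge0$,
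$$\mathbf E\sum_{i\le\tau}g(\xi_i,Y_i)=\iint g(w,y)F(dw)H(dy). \tag{3}$$
The measure $H$ has finite mass $\mathbf E\tau$, and its support is unbounded above. We write
$$\widehat H(s)=\int e^{sy}H(dy)=m(s)\sum_{k\ge1}kp_k\varphi^{k-1}(s),$$
$$N_A=\#\{i\le\tau:\xi_i>A\},\qquad \varphi_A(s)=\mathbf E\{e^{s\xi};\xi\le A\}.$$
The function $\varphi_A$ is finite and continuous on $[0,\infty)$.

Fix $k_0\ge2$ and $L_0\ge0$ such that $c_0=p_{k_0}\mathbf P\{\zeta+\xi_3+\dots+\xi_{k_0}\ge-L_0\}$ is positive. Then, for $-\infty\le A<\infty$,
$$\mathbf P\{S>x,\ N_A\ge2\}\ge c_0\,\mathbf P\{\xi_1+\xi_2>x+L_0,\ \xi_1>A,\ \xi_2>A\}. \tag{4}$$

The estimates in the first lemma are of a kind familiar for O-subexponential distributions; compare [14].

LEMMA 1. *We have $c>0$, $\gamma<\infty$ and $\varphi(\gamma)<r$. There is $C\ge1/\overline F(0)$ such that, for all real $x,y$ and all integers $j\ge0$,*
$$\mathbf P\{S>x\}\le C\overline F(x),\qquad \overline{F^{*j}}(x)\le C^{j+1}\overline F(x),\qquad \overline F(x)\overline F(y)\le C\overline F(x+y). \tag{5}$$
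*Further,*
$$\log\overline F(x)=-\gamma x+o(x)\qquad\text{as }x\to\infty, \tag{6}$$
*and for each $s>\gamma$ there is $D_s$ such that, for all real $x,y$,*
$$\overline F(x-y)\le D_se^{sy^+}\overline F(x). \tag{7}$$

PROOF. First, $c\ge\mathbf P\{\tau\ge2,Y_1\ge0\}>0$. The first bound in (5) follows from (2). Together with (4) it gives
$$\overline F(x-L_0)\overline F(2L_0)\le\overline{F*F}(x+L_0)\le C_1\overline F(x).$$
Hence $\overline{F*F}(x)\le C_1\overline F(x-L_0)\le C_2\overline F(x)$ for all $x$. This yields the third bound in (5) and, by induction on $j$, the second.

The monotone function $\log(C/\overline F(x))$ is subadditive. By Fekete's lemma, $-x^{-1}\log\overline F(x)$ has a finite limit, and this limit must be $\gamma$. Now (7) follows from $\overline F(x-y)\le C\overline F(x)/\overline F(y)$.

If $\gamma=0$, then $\varphi(\gamma)=1<r$. Otherwise take $0<s<\gamma$ and integrate the first two bounds in (5) against $se^{sx}dx$. We get $m(s)\Psi(\varphi(s))\le C\varphi(s)$ and $\varphi^2(s)\le C^3\varphi(s)$. Letting $s\uparrow\gamma$, we see that $\varphi(\gamma)$ and $\Psi(\varphi(\gamma))$ are finite. So $\varphi(\gamma)<r$ holds also when $\Psi(r)=\infty$. □

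By convexity, $\varphi(s)\le\max(1,\varphi(\gamma))<r$ on $[0,\gamma]$. Thus $\widehat H(s)=m(s)\Psi'(\varphi(s))$ is finite on $[0,\gamma]$, while $\widehat H(s)=\infty$ for $s>\gamma$.

**3. Bounds for the constant.** The next proof is a short form of the subadditive test function method of [12], [10] and [5].

LEMMA 2. *We have $c\le\widehat H(\gamma)$.*

PROOF. Fix $\delta>0$ with $\varphi(\gamma)+\delta<r$. For $\varepsilon>0$ and $T\ge0$ put
$$h(x)=\varepsilon\min(x^+,T),\qquad g(x)=e^{\gamma x}(e^{h(x)}-1).$$
As $T$ grows, $\mathbf Eg(\xi)$ increases continuously from $0$ to $\infty$, because $\varphi(\gamma+\varepsilon)=\infty$. Choose $T=T(\varepsilon)$ so that $\mathbf Eg(\xi)=\int_0^\infty\overline F(x)\,dg(x)=\delta$.

The function $g$ is nondecreasing and tends to zero pointwise as $\varepsilon\downarrow0$. Hence, by (2),
$$\mathbf Eg(S)=\int_0^\infty\mathbf P\{S>x\}\,dg(x)\to c\delta .$$
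On the other hand, $h$ is subadditive, so
$$\mathbf Eg(S)\le\mathbf Ee^{\gamma\zeta+\varepsilon\zeta^+}\,\Psi(\varphi(\gamma)+\delta)-m(\gamma)\Psi(\varphi(\gamma)).$$
Let $\varepsilon\downarrow0$, divide by $\delta$, and let $\delta\downarrow0$. □

Define $H_A$ in the same way as $H$, with the restriction $\xi_2,\dots,\xi_k\le A$ added in the $k$th term. Then $H_A\uparrow H$ as $A\to\infty$.

LEMMA 3. *Let $x_n\to\infty$ and $v(y)=\liminf_n\overline F(x_n-y)/\overline F(x_n)$. Then*
$$\liminf_{n\to\infty}\frac{\mathbf P\{S>x_n,\ N_A=1\}}{\overline F(x_n)}\ge\int v(y)H_A(dy).$$
*In particular, $\int v(y)H(dy)\le c$.*

PROOF. Apply Fatou's lemma to the identity
$$\mathbf P\{S>x,\ N_A=1\}=\int\overline F(\max(A,x-y))H_A(dy),$$
and then let $A\to\infty$. □

There is a bound in the opposite direction when two large summands are unlikely. Put
$$J_A(x)=\mathbf P\{S>x,\ \tau\ge2,\ \xi_1>A,\ \xi_2>A\}.$$

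LEMMA 4. *Let $x_n\to\infty$ and $\lim_{A\to\infty}\limsup_nJ_A(x_n)/\overline F(x_n)=0$. Then*
$$c\le\sup_{B>0}\ \limsup_{n\to\infty}\int_{(-\infty,B]}\frac{\overline F(x_n-y)}{\overline F(x_n)}H(dy).$$

PROOF. We first bound the contribution of large $\tau$. Choose $\sigma\in(0,1)$ so that $r_0=\max(1,\varphi(\gamma))+3\sigma<r$. Put $u=\sigma/C<1$, and choose $\theta\in(0,1)$ so that $u^{-\theta}(r_0-\sigma)\le r_0$. These choices do not involve $A$. Given $A>0$, take $s>\gamma$ with $\varphi_A(s)\le\varphi(\gamma)+\sigma$.

By (5), (7) and the inequality $e^{sy^+}\le1+e^{sy}$,
$$\begin{aligned}
\mathbf E\{u^{N_A};S>x,\tau=k\}
&\le Cp_k\sum_{j=0}^k\binom kj\sigma^j\,\mathbf E\{\overline F(x-\zeta-\xi_{j+1}-\dots-\xi_k);\ \xi_{j+1},\dots,\xi_k\le A\}\\
&\le CD_s\,p_k\overline F(x)\bigl[(\sigma+1)^k+m(s)(\sigma+\varphi_A(s))^k\bigr]\\
&\le K_A\,p_k(r_0-\sigma)^k\overline F(x),
\end{aligned}$$
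where $K_A=CD_s(1+m(s))$. Since $\mathbf 1\{N_A\le\theta k\}\le u^{N_A-\theta k}$, it follows that
$$\mathbf P\{S>x,\ \tau=k,\ N_A\le\theta k\}\le K_A\,p_kr_0^k\,\overline F(x).$$
By exchangeability,
$$J_A(x)=\mathbf E\Bigl\{\frac{N_A(N_A-1)}{\tau(\tau-1)};\ S>x,\ \tau\ge2\Bigr\}. \tag{8}$$
The fraction is at least $\theta^2/2$ when $\tau\ge2/\theta$ and $N_A>\theta\tau$. Therefore, for integers $N\ge2/\theta$,
$$\mathbf P\{S>x,\ \tau>N\}\le2\theta^{-2}J_A(x)+K_A\overline F(x)\sum_{k>N}p_kr_0^k. \tag{9}$$

Now let $x>A'>0$. If $S>x$, $\tau\le N$, $N_{A'}\le1$ and $\zeta\le A'$, then $Y_i\le NA'$ for some $i\le\tau$. Using (8), (5), (7) and (3), we obtain
$$\begin{aligned}\mathbf P\{S>x,\ \tau\le N\}\le{}& N^2J_{A'}(x)+C^{N+1}D_s\overline F(x)\,\mathbf E\{e^{s\zeta};\zeta>A'\}\\&+\int_{(-\infty,NA']}\overline F(x-y)H(dy).\end{aligned} \tag{10}$$
Add (9) and (10) at $x=x_n$ and divide by $\overline F(x_n)$. Choosing first $A$, then $N$, and then $A'$ large makes the upper limits of all terms except the integral arbitrarily small. □

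**4. Light tails: a uniform upper bound.** Throughout this section $\gamma>0$. It is convenient to weight each summand by its size, so we put
$$V(z)=\mathbf E\{\xi^+;\xi>z\},\qquad I(x)=\int V(x-y)H(dy)=\mathbf E\Bigl\{\sum_{i\le\tau}\xi_i^+;\ S>x\Bigr\}.$$
The function $V$ is positive, bounded and nonincreasing. Since $V(z)/\overline F(z)=\mathbf E\{\xi^+\mid\xi>z\}$ is nondecreasing,
$$\frac{\overline F(z+t)}{\overline F(z)}\le\frac{V(z+t)}{V(z)}\qquad\text{for }t\ge0. \tag{11}$$
For $z>0$ we have $V(z)=z\overline F(z)+\int_z^\infty\overline F(y)\,dy$. By (6), the part of this integral beyond $(1+\varepsilon)z$ is $o(\overline F(z))$ for every $\varepsilon>0$. Hence
$$V(z)\sim z\overline F(z)\qquad\text{as }z\to\infty. \tag{12}$$
In particular, by (7), $V(z-L)/V(z)$ is bounded in $z$ for each fixed $L$.

Put $Q=\tau+|\zeta|+\sum_{i\le\tau}\xi_i^-$.

LEMMA 5. *As $x\to\infty$, we have $I(x)\sim cV(x)$ and $\overline H(x)=o(V(x))$. Also, $\mathbf P\{S>x,\ Q>\varepsilon x\}=o(\overline F(x))$ for every $\varepsilon>0$.*

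PROOF. Since $\varphi(\gamma)<r$, for small $\eta\in(0,\gamma)$ we have
$$\mathbf Ee^{\gamma S+\eta Q}=\mathbf Ee^{\gamma\zeta+\eta|\zeta|}\,\Psi\bigl(e^\eta\,\mathbf Ee^{\gamma\xi+\eta\xi^-}\bigr)<\infty .$$
Thus $\mathbf E\{Q;S>x,Q>\varepsilon x\}=O(e^{-\gamma x-\eta\varepsilon x/2})$, which is $o(\overline F(x))$ by (6). This proves the last assertion. It also shows that $\mathbf E\{Q;S>x\}=o(V(x))$.

The first assertion follows because $|\sum_{i\le\tau}\xi_i^+-S|\le Q$ and, by integration of (2), $\mathbf E\{S;S>x\}\sim cV(x)$. The second follows because $\overline F(0)\overline H(x)\le\mathbf E\{\tau;S>x\}$, by (3). □

LEMMA 6. *For every $\beta\in(0,\gamma)$ there is $K_\beta$ such that*
$$\overline F(z+t)\le K_\beta e^{-\beta t}\overline F(z)\qquad\text{for all }z,t\ge0 .$$

The idea is to take a pair $x<x'$ at which this inequality fails almost as badly as possible. Lowering one summand by $x'-x$ turns the event $\{S>x'\}$ into the event $\{S>x\}$. By extremality, lowering the summand that carries the weight already accounts for almost all of $I(x)$. But on $\{S>x'\}$ there is often a second large summand, and lowering that one produces a further, disjoint contribution to $I(x)$.

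PROOF OF LEMMA 6. The function $\widehat H$ is strictly convex, so it takes the value $c$ at most twice. The assertion for one $\beta$ implies it for all smaller ones. We may therefore assume that $\widehat H(\beta)\ne c$.

For $z\ge0$ put
$$a(z)=e^{\beta z}V(z),\qquad\rho(z)=\sup_{t\ge0}\frac{a(z+t)}{a(z)} .$$
By (6) and (12), $\log a(z)=-(\gamma-\beta)z+o(z)$. Hence $\rho$ is locally bounded and $\log\rho(z)=o(z)$. By (11) it suffices to show that $\rho$ is bounded. Suppose that it is not.

*Step 1: an extremal pair.* The quantities $\sup_z\rho(z)e^{-z/n}$ are finite and tend to infinity with $n$. Choose $x_n\ge0$ at which the $n$th supremum is attained up to a factor $1-1/n$. Then $\rho(x_n)\to\infty$, so $x_n\to\infty$. With $\Lambda_n=[0,x_n+\sqrt n]$ we have
$$R_n:=\sup_{z\in\Lambda_n}\rho(z)\sim\rho(x_n).$$
Choose $t_n\ge0$ with $a(x_n+t_n)\sim R_na(x_n)$. Then $t_n\to\infty$, because $a(z+t)\le e^{\beta t}a(z)$. Also $t_n=o(x_n)$, by the asymptotics of $\log a$.

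From now on we omit the index $n$, and all limits are taken as $n\to\infty$. Put
$$x'=x+t,\qquad\lambda=Re^{-\beta t},\qquad q(z)=\frac{a(z+t)}{Ra(z)}=\frac{V(z+t)}{\lambda V(z)}.$$
Then
$$q\le1\ \text{ on }\Lambda,\qquad V(x')\sim\lambda V(x). \tag{13}$$

Fix $L\ge0$. For $z\ge x$ we have $a(z)\le Ra(x)\sim a(x')$. For $x-L\le z\le x$ we have $a(z)=O(a(x))=o(a(x'))$. Consequently, uniformly in $y\in(-\infty,t+L]$,
$$V(x'-y)\le(1+o(1))e^{\beta y}V(x'),\qquad\overline F(x'-y)\le(1+o(1))e^{\beta y}\overline F(x'). \tag{14}$$
The second bound follows from the first, since $\overline F(x'-y)\le V(x'-y)/(x-L)$ and $x\sim x'$.

For fixed real $y$, eventually $x-y\in\Lambda$ and $x-y\le x'$. Then $a(x-y)\ge a(x')/R\sim a(x)$, so that $\liminf\overline F(x-y)/\overline F(x)\ge e^{\beta y}$. Lemma 3 gives $c\ge\widehat H(\beta)$, and hence $c>\widehat H(\beta)$. In view of (14), the conclusion of Lemma 4 fails along the sequence $x'$. Therefore
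$$\alpha:=\lim_{A\to\infty}\limsup_{n\to\infty}\frac{J_A(x')}{\overline F(x')}>0. \tag{15}$$

*Step 2: nearly extremal points.* For fixed $M\ge2$ let
$$Z_M=\{z\in\Lambda:q(z)\ge1/M\}.$$
Since $\rho\ge R/M$ on $Z_M$, we have $\inf Z_M\to\infty$. We need two more properties of these sets.

The first is
$$\operatorname{dist}(Z_2,Z_2+t)\to\infty. \tag{16}$$
Indeed, let $z,z'\in Z_2$ and $|z'-(z+t)|\le L$. Then $a(z')\ge c_La(z+t)$, with $c_L>0$ independent of $n$. For large $n$ we also have $z'+t\ge z$. Hence
$$Ra(z)\ge a(z'+t)\ge\tfrac12Ra(z')\ge\tfrac14c_LR^2a(z),$$
which is impossible for large $n$.

The second is that there are $L',c'>0$, depending on $M$, such that for large $n$
$$F(z,z+L']\ge c'\,\overline F(z)\qquad\text{for all }z\in Z_M. \tag{17}$$
To see this, define $\ell$ by $e^{\beta\ell}=2M$. For $z\in Z_M$ and large $n$ we have $z-\ell\in\Lambda$, so
$$Ra(z-\ell)\ge a(z+t)\ge Ra(z)/M .$$
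Thus $V(z-\ell)\ge2V(z)$, and (11) gives $F(z-\ell,z]\ge\overline F(z)$. Choose $L'$ so that $c''=\mathbf P\{\tau\ge2,\ \ell\le Y_1\le L'\}>0$. Then, by (2),
$$c''\overline F(z)\le c''F(z-\ell,z]\le\mathbf P\{z<S\le z+L'\}=cF(z,z+L']+o(\overline F(z)),$$
uniformly in $z\in Z_M$. This proves (17).

*Step 3: concentration on $Z_2$.* Put
$$W=\sum_{i\le\tau}\xi_i^+\,\mathbf 1\{x-Y_i\notin Z_2\}.$$
We claim that
$$\mathbf E\{W;S>x\}=o(V(x)),\qquad\mathbf E\{W;S>x'\}=o(V(x')). \tag{18}$$
By (3), these expectations are the $H$-integrals of $V(x-y)$ and of $V(x'-y)$ over the set $\{y:x-y\notin Z_2\}$.

We first show that
$$\int_{x-y\notin\Lambda}V(x'-y)H(dy)=o(V(x')). \tag{19}$$
The range $y<-\sqrt n$ contributes at most $V(x')H(-\infty,-\sqrt n)$. By Fubini's theorem, Lemma 5 and (14), the range $y>x$ contributes
$$\begin{aligned}\int_{(0,\infty)}w\,\overline H(x'-\min(t,w))F(dw)&=o(1)\int_{(0,\infty)}wV(x'-\min(t,w))F(dw)\\&\le o(1)\,V(x')\,\mathbf E\xi^+e^{\beta\xi}.\end{aligned}$$
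The last expectation is finite because $\beta<\gamma$. This proves (19).

By (19), Lemma 5 and (13),
$$\int_{x-y\in\Lambda}q(x-y)V(x-y)H(dy)=\frac{I(x')+o(V(x'))}{\lambda}\sim cV(x)\sim I(x).$$
In other words,
$$\int\bigl[1-(q\mathbf 1_\Lambda)(x-y)\bigr]V(x-y)H(dy)=o(V(x)).$$
The function $1-q\mathbf 1_\Lambda$ is nonnegative, and it is at least $1/2$ outside $Z_2$. This gives the first relation in (18). The second follows from the first, from (19), and from the bound $V(z+t)\le\lambda V(z)$ on $\Lambda$.

*Step 4: a second large summand.* By (5) and (14), we can fix $L>0$ so that, for large $n$,
$$\mathbf P\{S>x'+L\}\le2Ce^{-\beta L}\overline F(x')\le\frac\alpha{16}\overline F(x').$$
For every real $z$ we have $\mathbf P\{\tau\ge2,Y_1>z\}\le\mathbf P\{S>z\}/\overline F(0)\le C^2\overline F(z)$. Condition on $\xi_1$ and use (14). We can then fix $A>0$ so that, for large $n$,
$$\mathbf P\{S>x',\ \tau\ge2,\ A<\xi_1\le t+L\}\le2C^2\,\mathbf E\{e^{\beta\xi};\xi>A\}\,\overline F(x')\le\frac\alpha{16}\overline F(x').$$
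By (15), we may pass to a subsequence along which $J_A(x')\ge\alpha\overline F(x')/2$. By symmetry, the case $\xi_1\le\xi_2$ accounts for at least half of $J_A(x')$. The last two displays and Lemma 5 now show that the event
$$\mathcal E=\{\tau\ge2,\quad x'<S\le x'+L,\quad t+L<\xi_1\le\xi_2,\quad Q\le x'/2\}$$
has probability at least $\alpha\overline F(x')/16$ for large $n$.

Put
$$Y=\zeta+\sum_{i=2}^\tau\xi_i,\qquad U=\sum_{i=2}^\tau\xi_i^+\,\mathbf 1\{\operatorname{dist}(\xi_i,Z_2+t)\le L\}.$$
The pair $(U,Y)$ is independent of $\xi_1$. We have $U=0$ unless $\tau\ge2$, and in that case $S=Y+\xi_1$.

On $\mathcal E$ we have $2\xi_1\le\sum_{i\le\tau}\xi_i^+$, and this sum lies between $S-Q$ and $S+Q$. Hence, on $\mathcal E$,
$$0\le\frac{S-Q}2\le Y\le x,\qquad\sum_{i=2}^\tau\xi_i^+\ge\frac{S-Q}2\ge\frac{x'}4 .$$
Moreover, on $\mathcal E$, if $x-Y_i\in Z_2$, then $\xi_i=(x-Y_i)+t+(S-x')$ lies within $L$ of $Z_2+t$. So $U\ge x'/4-W$ on $\mathcal E$. By (12) and (18), there is $c_1>0$ such that, for large $n$,
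$$\mathbf E\{U;\ S>x',\ 0\le Y\le x\}\ge c_1V(x'). \tag{20}$$

*Step 5: lowering $\xi_1$.* Integrate out $\xi_1$ in (20). By (11), $\overline F(x'-Y)\le\lambda q(x-Y)\overline F(x-Y)$. With (13) this gives, for large $n$,
$$\mathbf E\{Uq(x-Y)\overline F(x-Y);\ 0\le Y\le x\}\ge\tfrac12c_1V(x).$$
On the other hand,
$$\mathbf EU\overline F(x-Y)=\mathbf E\{U;S>x\}\le I(x)\le2cV(x).$$
Take $M=\max(2,8c/c_1)$. Then the part where $q(x-Y)<1/M$ contributes at most $c_1V(x)/4$ to the first of these expectations. Since $q\le1$ on $\Lambda$, we conclude that
$$\mathbf E\{U\overline F(x-Y);\ x-Y\in Z_M\}\ge\tfrac14c_1V(x).$$
By (17),
$$\mathbf E\{U;\ x<S\le x+L'\}=\mathbf E\,UF(x-Y,x-Y+L']\ge\tfrac14c'c_1V(x).$$

Suppose that $x<S\le x+L'$ and that $\xi_i$ lies within $L$ of $Z_2+t$. Then $x-Y_i=\xi_i-(S-x)$ lies within $L+L'$ of $Z_2+t$. By (16), it is outside $Z_2$ when $n$ is large. Thus $U\le W$ on $\{x<S\le x+L'\}$, and so $\mathbf E\{W;S>x\}\ge c'c_1V(x)/4$. This contradicts (18). □

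**5. Shifted tails: existence of the limit.** We return to the general case $\gamma\ge0$. The argument below combines subsequential limits of shifted tails, as used in [15] and [17], with a maximum principle of the kind used for the renewal theorem in [7].

Fix $t>0$. Let $\kappa$ be either the lower or the upper limit of $\overline F(x+t)/\overline F(x)$. By (5), $0<\kappa\le1$. Call a sequence $x_n\to\infty$ *extremal* if $\overline F(x_n+t)/\overline F(x_n)\to\kappa$. Say that it has *profile* $v$ if
$$\overline F(x_n-y)/\overline F(x_n)\to v(y)\qquad\text{for every real }y.$$
By (5) and Helly's theorem, there is an extremal sequence with a profile. Every profile is positive, finite and nondecreasing.

LEMMA 7. *Let $v$ be the profile of an extremal sequence. If $\kappa$ is the upper limit, assume that $\gamma>0$. Then $v(y-t)=\kappa v(y)$ for $H$-almost every $y$.*

PROOF. Let $\kappa$ be the upper limit, so that $v(y-t)\le\kappa v(y)$ for all $y$. Given $\varepsilon>0$, use (12) to choose $L$ such that $V(z+t)\le(\kappa+\varepsilon)V(z)$ for $z\ge L$. By Lemma 5 and the boundedness of $V$,
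$$\begin{aligned}\int_{y\le x_n-L}&\bigl[(\kappa+\varepsilon)V(x_n-y)-V(x_n+t-y)\bigr]H(dy)\\&=(\kappa+\varepsilon)I(x_n)-I(x_n+t)+O(\overline H(x_n-L))=(c\varepsilon+o(1))V(x_n).\end{aligned}$$
The integrand is nonnegative. Fatou's lemma and (12) give $\int[\kappa v(y)-v(y-t)]H(dy)\le c\varepsilon$, and the assertion follows.

Now let $\kappa$ be the lower limit, so that $v(y-t)\ge\kappa v(y)$ for all $y$. Given $\varepsilon\in(0,\kappa)$, choose $L$ such that $\overline F(z+t)\ge(\kappa-\varepsilon)\overline F(z)$ for $z\ge L$.

For $i\le\tau$, fix all the variables other than $\xi_i$. Let $\Delta_i(x)$ be the set of values of $\xi_i$ for which $S>x$, $\xi_i>L$, and $i$ is the first index at which $\max_{j\le\tau}\xi_j$ is attained. This set is an open or closed half-line contained in $(L,\infty)$, and $\Delta_i(x+t)\supset\Delta_i(x)+t$. Hence
$$F(\Delta_i(x+t))\ge(\kappa-\varepsilon)F(\Delta_i(x)).$$

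Take $s>\gamma$ with $\varphi_L(s)<r$. By (6),
$$\mathbf P\{S>x,\ N_L=0\}\le e^{-sx}m(s)\Psi(\varphi_L(s))=o(\overline F(x)).$$
So $\mathbf E\sum_{i\le\tau}F(\Delta_i(x))=\mathbf P\{S>x,N_L\ge1\}\sim c\overline F(x)$, and therefore
$$\mathbf E\sum_{i\le\tau}\bigl[F(\Delta_i(x_n+t))-(\kappa-\varepsilon)F(\Delta_i(x_n))\bigr]=(c\varepsilon+o(1))\overline F(x_n).$$
For fixed values of the other variables, $\Delta_i(x)=(x-Y_i,\infty)$ when $x$ is large. Fatou's lemma and (3) give $\int[v(y-t)-\kappa v(y)]H(dy)\le c\varepsilon$, which completes the proof. □

Put $\Gamma=\mathbf R$ if $H$ is nonarithmetic, and $\Gamma=d\mathbf Z$ if $H$ is arithmetic with span $d$.

LEMMA 8. *Relation* (1) *holds for every $t\in\Gamma$.*

PROOF. It suffices to consider $t>0$. Let $\kappa$, $x_n$ and $v$ be as in Lemma 7, and put
$$D=\{y:v(y-t)=\kappa v(y)\}.$$
Then $0\in D$. If $y\in D$, the sequence $x_n-y$ is extremal with profile $v(y+\cdot)/v(y)$. So Lemma 7 gives $y+y'\in D$ for $H$-almost every $y'$. It follows that the closure of $D$ contains the additive semigroup generated by the support of $H$. In the arithmetic case every point of the support is an atom, and $D$ itself contains this semigroup.

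We use a standard fact ([9], Section V.4a) about a measure which charges $(0,\infty)$. If it is nonarithmetic, then for each $\varepsilon>0$ the semigroup meets $(y,y+\varepsilon)$ for all large $y$. If it is arithmetic with span $d$, the semigroup contains all large multiples of $d$. In either case, for each $\varepsilon\in(0,t)$, the set $D$ contains a sequence $0<y_0<y_1<\cdots$ with all gaps in $[t-\varepsilon,t]$. It also contains one with all gaps in $[t,t+\varepsilon]$.

Let $\kappa$ be the upper limit and $\gamma>0$. Along a sequence of the first kind,
$$\kappa v(y_{j+1})=v(y_{j+1}-t)\le v(y_j).$$
Lemma 6 gives $v(y)\ge e^{\beta y}/K_\beta$ for $y\ge0$ and $0<\beta<\gamma$. Hence
$$e^{\beta j(t-\varepsilon)}/K_\beta\le v(y_j)\le\kappa^{-j}v(y_0)\qquad\text{for all }j.$$
So $\kappa\le e^{-\beta(t-\varepsilon)}$, and therefore $\kappa\le e^{-\gamma t}$. For $\gamma=0$ this bound is trivial.

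Let $\kappa$ be the lower limit. Along a sequence of the second kind, $\kappa v(y_{j+1})\ge v(y_j)$, so that $v(y_j)\ge\kappa^{-j}v(y_0)$. By monotonicity, $v(y)e^{-sy}$ is bounded away from zero for $y\ge y_0$, where
$$s=\frac{\log(1/\kappa)}{t+\varepsilon}\ge0 .$$
By Lemma 3, $v$ is $H$-integrable. Thus $\widehat H(s)<\infty$, which forces $s\le\gamma$. Letting $\varepsilon\downarrow0$, we get $\kappa\ge e^{-\gamma t}$. □

**6. Convolution equivalence: proofs of Theorems 1 and 2.**

PROOF OF THEOREM 2. The measure $H$ is concentrated on $\Gamma$. By Lemmas 3 and 8,
$$\liminf_{x\to\infty}\frac{\mathbf P\{S>x,\ N_A=1\}}{\overline F(x)}\ge\int e^{\gamma y}H_A(dy),$$
and the right-hand side tends to $\widehat H(\gamma)$ as $A\to\infty$. With Lemma 2 this gives $c=\widehat H(\gamma)=m(\gamma)\Psi'(\varphi(\gamma))$. It also gives
$$\lim_{A\to\infty}\limsup_{x\to\infty}\frac{\mathbf P\{S>x,\ N_A\ge2\}}{\overline F(x)}=0 .$$
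By (4) and (7), it follows that
$$\lim_{A\to\infty}\limsup_{x\to\infty}\frac{\mathbf P\{\xi_1+\xi_2>x,\ \xi_1>A,\ \xi_2>A\}}{\overline F(x)}=0. \tag{21}$$
For $x\ge2A$,
$$\overline{F*F}(x)=2\int_{(-\infty,A]}\overline F(x-y)F(dy)+\mathbf P\{\xi_1+\xi_2>x,\ \xi_1>A,\ \xi_2>A\}. \tag{22}$$

In case (i), relation (1) holds for all real $t$. For nonarithmetic $H$ this is Lemma 8, and for $\gamma=0$ it follows from Lemma 8 by monotonicity. Now (21), (22) and dominated convergence give $\overline{F*F}(x)\sim2\varphi(\gamma)\overline F(x)$. So $F\in\mathcal S(\gamma)$.

In case (ii), $\zeta+\xi_2+\dots+\xi_{k_0}\in d\mathbf Z$ almost surely. By independence there is $b$ such that the law $G$ of $\xi-b$ is concentrated on $d\mathbf Z$. This law satisfies (1) for $t\in d\mathbf Z$ and, by (7), it satisfies (21). Applying (22) to $G$, we get
$$\overline{G*G}(x)\sim2\,\mathbf Ee^{\gamma(\xi-b)}\,\overline G(x).$$
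Since $\gamma>0$, we may take differences:
$$G\{nd\}\sim(e^{\gamma d}-1)\overline G(nd),\qquad G*G\{nd\}\sim(e^{\gamma d}-1)\overline{G*G}(nd).$$
Hence $G\in\mathcal S_d(\gamma)$. □

PROOF OF THEOREM 1. For necessity, apply Theorem 2 with $\tau=2$ and $\zeta=0$. Then $r=\infty$ and $H=2F$, and in case (ii) of the preceding proof we can take $b=0$. Sufficiency holds by definition for $\mathcal S(\gamma)$, and by summation for $\mathcal S_d(\gamma)$. □

**7. Local properties: proof of Theorem 3.** Replace $f(x)$ by $e^{-x}f(x)/\varphi(-1)$. This increases $\gamma$ by $1$ and preserves both the hypothesis and the conclusion. So we may assume that $\gamma>0$.

Summing or integrating the hypothesis gives $\overline{F*F}(x)/\overline F(x)\to c$. By Theorem 1, $\gamma<\infty$ and $c=2\varphi(\gamma)$. In the discrete case $F$ has span $1$, so $F\in\mathcal S_1(\gamma)$, which is the assertion.

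In the continuous case $F\in\mathcal S(\gamma)$, and it suffices to prove that $w(x)=f(x)/\overline F(x)$ tends to $\gamma$. Put $w^*(x)=\sup_{x/2\le z\le x}w(z)$, and fix $\varepsilon>0$. By (21), we can choose $A$ such that
$$\limsup_{x\to\infty}\int_A^{x/2}\frac{\overline F(x-y)}{\overline F(x)}f(y)\,dy<\frac\varepsilon2,\qquad\int_A^\infty e^{\gamma y}f(y)\,dy<\frac\varepsilon2 .$$
Choose a continuous function $f_1$, vanishing outside $[0,A]$, with $\int_0^Ae^{\gamma y}|f(y)-f_1(y)|\,dy<\varepsilon/2$. By (1), for large $x$,
$$\int_0^{x/2}|f(y)-f_1(y)|f(x-y)\,dy\le\varepsilon w^*(x)\overline F(x).$$

Also by (1), the measures $f(x-y)\,dy/\overline F(x)$ converge weakly on $[0,A]$ to $\gamma e^{\gamma y}dy$. So $\int f_1(y)f(x-y)\,dy/\overline F(x)$ has a limit within $\gamma\varepsilon$ of $\gamma\varphi(\gamma)$. By hypothesis,
$$\int_0^{x/2}f(y)f(x-y)\,dy=\tfrac12f*f(x)\sim\varphi(\gamma)f(x).$$
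Combining these facts, we obtain
$$\bigl|(\varphi(\gamma)+o(1))w(x)-\gamma\varphi(\gamma)\bigr|\le\gamma\varepsilon+\varepsilon w^*(x)+o(1). \tag{23}$$

Take $\varepsilon=1/4$. Since $\varphi(\gamma)\ge1$, there are $K$ and $x_1\ge2x_0$ such that $w(x)\le K+w^*(x)/2$ for $x\ge x_1$. For $X\ge x_1$, the supremum of $w$ over $[x_1/2,X]$ is finite by assumption, so it is at most $\max(w^*(x_1),2K)$. Thus $w^*$ is eventually bounded. As $\varepsilon$ in (23) is arbitrary, $w(x)\to\gamma$. □

**8. A corollary for infinitely divisible laws.** Let $\mu$ be an infinitely divisible distribution on $\mathbf R$ whose Lévy measure $\Pi$ has support unbounded above. Let $F$ be the normalized restriction of $\Pi$ to $(1,\infty)$, and define $\gamma$ from $F$. The ratio $\overline\mu(x)/\overline\Pi(x)$ is the subject of [17]. For heavy-tailed $\mu$ on the half-line, the following statement is contained in Theorem 7 of [5].

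THEOREM 4. *If $\overline\mu(x)/\overline\Pi(x)\to c<\infty$, then $\gamma<\infty$ and $c=\int e^{\gamma x}\mu(dx)$. If, in addition, $\gamma=0$ or $\mu$ is nonarithmetic, then $F\in\mathcal S(\gamma)$.*

PROOF. The distribution $\mu$ is the law of $S$, where $\tau$ is Poisson with mean $\overline\Pi(1)$ and $\zeta$ is infinitely divisible with Lévy measure concentrated on $(-\infty,1]$. Such a $\zeta$ has $m(s)<\infty$ for all $s>0$ ([13], Theorem 25.17). Since $kp_k=\overline\Pi(1)p_{k-1}$, we have $H=\overline\Pi(1)\mu$. It remains to apply Theorem 2. □

**9. Counterexamples.** The following examples mark the limits of Theorems 1 and 2.

EXAMPLE 1. Let $F\{n\}$ be proportional to $n^{-2}e^{-n}$ for $n\ge1$. This is a standard member of $\mathcal S_1(1)$, so $\overline{F*F}(x)/\overline F(x)\to2\varphi(1)$. But $\overline F(n+1/2)=\overline F(n)$, so $F\notin\mathcal S(1)$. Alternative (ii) of Theorem 1 therefore cannot be omitted.

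EXAMPLE 2. Let $\eta$ have the distribution of Example 1, and take $\xi=2\eta+1$, $\tau=3$ and $\zeta=0$. The tail of the sum of three independent copies of $\eta$ is equivalent to $3(\mathbf Ee^\eta)^2\,\mathbf P\{\eta>x\}$. Hence (2) holds with $c=3e(\mathbf Ee^\eta)^2$. Here $H$ has span $2$, while $F$ lives on the odd integers. So the shift $b$ in Theorem 2 is needed.

EXAMPLE 3. Convergence of the ratio cannot be weakened to boundedness. Watanabe [16] constructed a nonarithmetic $F$ for which $\overline F(x)$ and $\overline{F*F}(x)$ are both of exact order $x^{-2}e^{-x}$, and $F*F\in\mathcal S(1)$, although (1) fails for $F$.

EXAMPLE 4. The formula for $c$ in Theorem 2 requires some restriction on $\tau$. Let $\overline F(x)=x^{-2}$ for $x\ge1$, let $\mathbf P\{\tau>x\}\sim x^{-2}$, and let $\zeta=0$. Then $r=1$, and (2) holds with $c=\mathbf E\tau+(\mathbf E\xi)^2$ instead of $\mathbf E\tau$; see [8].
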